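# Two rules suffice: a short proof that confluence of terminating constrained rewrite systems is undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schöpf, Mitterwallner and Middeldorp proved that (local) confluence of terminating logically constrained rewrite systems is undecidable, even over linear integer arithmetic. We give a direct reduction from the halting problem that uses two rewrite rules and is verified from the definition of a rewrite step. The same argument shows that one rule suffices, and that variables occurring only on right-hand sides are not needed.

## 1. Known results and what is new

Confluence of finite terminating term rewrite systems (TRSs) is decidable [3]. The main theorem of Schöpf, Mitterwallner and Middeldorp [1, Theorem 1] says that this fails for the logically constrained rewrite systems (LCTRSs) of Kop and Nishida [2], even over a decidable theory.

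**Theorem 1.** *Local confluence and confluence are undecidable for finite terminating LCTRSs whose constraints are quantifier-free formulas of linear integer arithmetic.*

The proof in [1] is the only earlier one I know, and later work [4] quotes the result from there. It reduces from Post's correspondence problem. Index sequences are encoded as integers, decoded by rewriting into two words, and the words are compared by further rewriting.

**The contribution of this paper is a simpler proof of Theorem 1**, given in Section 3.

| | Proof in [1] | Section 3 |
|---|---|---|
| Source problem | Post correspondence with $N$ pairs | Halting problem |
| Rules | $2N+12$ | 2 |
| Non-theory symbols | 9 | 2 |
| Non-theory sorts | 2 | 1 |
| Termination | Recursive path order for LCTRSs | A counter decreases |
| Local confluence | Constrained critical pairs | Directly from the definition |

The proof thus dispenses with three results: the undecidability of Post's problem, the soundness of the constrained path order, and the critical pair lemma for LCTRSs.

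Section 4 derives two strengthenings that are not in [1]. The appendix, which is independent of the rest, gives a short joint proof of the two confluence criteria that [1] also establishes.

**Credit.** Bounding a computation by a step counter and storing a tape as two binary numbers are classical devices (see [7]). Forking between a constant and a machine run is a standard way to reduce to confluence of non-terminating systems [5, Section 4]. Campbell [6] combines a single fork with a fuelled deterministic computation in the different setting of cycle rewriting.

## 2. Definitions

We use the rewrite relation of [1, 2]. Terms are many-sorted. The *theory symbols* are the *values* (the integers, true and false) and the operations $+,=,>,\land,\lor$ on the sorts Int and Bool. Adding further operations on these sorts does not affect the proof. A *constraint* is a term of sort Bool built from theory symbols and variables.

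An LCTRS is a set of rules $\ell\to r\ [\varphi]$, where $\ell$ and $r$ have the same sort, the root of $\ell$ is a non-theory symbol, and $\varphi$ is a constraint. The *logical variables* of the rule are those of $\varphi$, together with those that occur in $r$ but not in $\ell$. A substitution $\sigma$ *respects* the rule if it maps all logical variables to values and makes $\varphi$ true.

There are two kinds of rewrite step.

- A *rule step* replaces a subterm $\ell\sigma$ by $r\sigma$, where $\sigma$ respects the rule.
- A *calculation* replaces a theory operation applied to values by its result, as in $2+3\to5$.

A *peak* $t\leftarrow s\to u$ is *joinable* if $t$ and $u$ have a common reduct. The system is *locally confluent* if every peak is joinable. Here $s$ ranges over all terms, including those with variables. For terminating systems, local confluence and confluence coincide by Newman's lemma [8], so we treat local confluence.

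## 3. Proof of Theorem 1

We run a machine against a clock. When the clock expires, the term rewrites to a constant $\mathsf e$. From the initial configuration it may also jump to $\mathsf e$ at once. The two choices disagree exactly when the machine halts before the clock expires.

### The machine

Let $M$ be a deterministic Turing machine with tape alphabet $\{0,1\}$, blank symbol $0$, numbered states, and initial state $0$. It halts when no transition applies. Whether $M$ halts on the blank tape is undecidable (see [7]). We may assume that $M$ makes at least one move, since this can be read off its transition table.

Write a configuration as a tuple of integers $\mathbf z=(q,a,x,y)$. Here $q$ is the state and $a$ is the scanned bit. The numbers $x$ and $y$ are the tape contents to the left and right of the head, read in binary with the least significant bit next to the head.

The transition "in state $i$ reading $b$, write $d$, move right and enter state $j$" is expressed by the linear constraint

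$$q=i\ \land\ a=b\ \land\ q'=j\ \land\ x'=x+x+d\ \land\ y=y'+y'+a'\ \land\ (a'=0\lor a'=1).$$

For a left move, exchange $x,x'$ with $y,y'$. Let $\mathrm{Step}(\mathbf z,\mathbf z')$ be the disjunction of these constraints over all transitions of $M$.

Every $c\in\mathbb Z^4$ has at most one $c'$ with $\mathrm{Step}(c,c')$, because $(q,a)$ selects at most one transition and division by 2 with remainder is unique. Starting from $c_0=(0,0,0,0)$, the successive tuples $c_0,c_1,c_2,\dots$ form the run of $M$ on the blank tape.

### The system

Take a new sort $S$, a constant $\mathsf e:S$, and a symbol $\mathsf f:\mathrm{Int}^5\to S$. The LCTRS $R_M$, which is computable from $M$, has two rules:

$$
\begin{array}{lll}
\text{(run)} & \mathsf f(n,\mathbf z)\to \mathsf f(m,\mathbf z') & [\,n>0\ \land\ n=m+1\ \land\ \mathrm{Step}(\mathbf z,\mathbf z')\,]\\[3pt]
\text{(stop)} & \mathsf f(n,\mathbf z)\to \mathsf e & [\,n=0\ \lor\ \mathbf z=c_0\,]
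\end{array}
$$

Equality of tuples is componentwise. Theorem 1 follows from the next claim.

**Claim.** *$R_M$ is terminating, and it is locally confluent if and only if $M$ does not halt on the blank tape.*

*Proof.* Call a term $\mathsf f(n,c)$ whose arguments are all integer values a *snapshot*, and call $n$ its *clock*.

**Step 1: only snapshots matter.** No symbol takes an argument of sort $S$, so $\mathsf f$ occurs only at the root of a term. Every variable of each rule occurs in its constraint. Hence rule steps apply only to snapshots, and snapshots admit no calculations.

All other terms admit only calculations. The arguments of a calculation are values, so two different calculations in a term take place at disjoint positions and commute. Every peak at a non-snapshot is therefore joinable.

**Step 2: termination.** Calculations shrink the term, so an infinite reduction would reach a snapshot. From a snapshot, a step either yields the normal form $\mathsf e$ or lowers a positive clock by one and yields another snapshot. Thus no reduction is infinite.

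**Step 3: the remaining peaks.** Each rule rewrites a snapshot in at most one way. Both rules apply to $\mathsf f(n,c)$ exactly when $n>0$ and $c=c_0$. So the only peaks left to consider are

$$\mathsf e\ \leftarrow\ \mathsf f(n,c_0)\ \to\ \mathsf f(n-1,c_1)\qquad(n>0).$$

**Step 4: joinability.** If $M$ runs forever, each of these peaks is joinable:

$$\mathsf f(n-1,c_1)\ \to^*\ \mathsf f(0,c_n)\ \to\ \mathsf e .$$

Suppose instead that $M$ halts in configuration $c_h$, where $h\ge1$. None of $c_1,\dots,c_h$ equals $c_0$, since a deterministic run that repeats a configuration is infinite. Take $n=h+1$ and consider

$$\mathsf f(h,c_1)\ \to\ \mathsf f(h-1,c_2)\ \to\ \cdots\ \to\ \mathsf f(1,c_h).$$

Rule (stop) applies to none of these terms, and (run) does not apply to the last. They are therefore all the reducts of $\mathsf f(h,c_1)$. The normal form $\mathsf e$ is not among them, so this peak is not joinable. ∎

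**Remark.** The constraints in [1] contain no disjunction, and ours need none. Put each constraint in disjunctive normal form and use one rule per disjunct, adding $v=v$ for every variable $v$ of the original rule. The rule steps are unchanged, and only the operations $+,=,>,\land$ are used.

## 4. Two strengthenings

**Theorem 2.** *Theorem 1 remains true under either of the following restrictions.*

*(a) The system has one rule and one non-theory symbol.*

*(b) Every variable of a rule occurs in its left-hand side, every constraint is a conjunction of tests $v>0$ and $v\ge0$ on variables, and the only arithmetic expressions in the rules are $v+1$ and $v-1$.*

The discussion after Theorem 1 in [1] singles out variables that occur only on a right-hand side as a key cause of undecidability. They give a single term infinitely many successors. Part (b) shows that they are not needed: in those systems every term has finitely many successors.

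*Proof of (a).* Replace $\mathsf e$ by the snapshot $\mathsf f(-1,1,0,0,0)$. Neither rule applies to it, and it differs from every snapshot with a nonnegative clock. The proof of the Claim used nothing else about $\mathsf e$.

Let $\varphi_{\rm run}$ and $\varphi_{\rm stop}$ be the two constraints. The two rules now generate the same steps as the single rule

$$\mathsf f(n,\mathbf z)\to\mathsf f(m,\mathbf z')\quad\big[\,\varphi_{\rm run}\ \lor\ \big(\varphi_{\rm stop}\land(m,\mathbf z')=(-1,1,0,0,0)\big)\,\big].\qquad ∎$$

*Proof of (b).* Use a two-counter machine, with configurations $(q,x,y)\in\mathbb N^3$. Each label $i$ carries at most one instruction, of one of two forms:

- increment a specified counter and go to $j$;
- if a specified counter is positive, decrement it and go to $j$, and otherwise go to $k$.

The machine halts at a label with no instruction. Halting from $c_0=(0,0,0)$ is undecidable [7, Chapter 14], since an input can be loaded by initial increments. Again assume that at least one move is made.

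Let $\mathsf f:\mathrm{Int}^4\to S$. An increment of $x$ at label $i$ becomes the first rule below, and a conditional decrement of $x$ becomes the next two. Instructions on $y$ are treated symmetrically. The last two rules are always present.

$$
\begin{array}{ll}
\mathsf f(n,i,x,y)\to\mathsf f(n-1,j,x+1,y) & [\,n>0\land x\ge0\land y\ge0\,]\\
\mathsf f(n,i,x,y)\to\mathsf f(n-1,j,x-1,y) & [\,n>0\land x>0\land y\ge0\,]\\
\mathsf f(n,i,0,y)\to\mathsf f(n-1,k,0,y) & [\,n>0\land y\ge0\,]\\[4pt]
\mathsf f(0,q,x,y)\to\mathsf e & [\,q\ge0\land x\ge0\land y\ge0\,]\\
\mathsf f(n,0,0,0)\to\mathsf e & [\,n>0\,]
\end{array}
$$

Step 1 of the Claim holds verbatim. An instruction rule applies to a snapshot $\mathsf f(n,c)$ exactly when $n>0$ and $c$ is a configuration with a successor $c'$. That rule is then unique. Its result contains one or two pending calculations, and no rule applies until they are done. In either order they lead to $\mathsf f(n-1,c')$.

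Steps 2–4 now apply with this short sequence in place of a (run) step. Its intermediate terms are not snapshots and differ from $\mathsf e$, so they add no peaks to Step 3 and no common reduct to Step 4. ∎

## Appendix. The two confluence criteria of [1]

The other results of [1] transfer two confluence criteria from TRSs to LCTRSs. The argument below uses the same transformation and the same two TRS theorems as [1]. It is shorter because it treats ordinary and parallel critical pairs together, discards peaks with equal ends, and simulates all kinds of step at once.

### Definitions from [1]

The theory is now arbitrary. Calculations count as rules $g(\vec x)\to y\ [y=g(\vec x)]$. Write $\gamma\models\varphi$ if $\gamma$ maps the variables of $\varphi$ to values and makes $\varphi$ true. A *parallel step* contracts redexes at pairwise disjoint positions. A *multi-step* may also contract, recursively, redexes inside the matching substitutions. Both may be empty.

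**The transformation.** The TRS $\overline R$ consists of all $\ell\tau\to r\tau$, where $\tau$ respects a rule $\ell\to r\ [\varphi]$ and instantiates exactly its logical variables. Every respecting substitution factors through such a $\tau$, and values are normal forms. Hence $R$ and $\overline R$ have the same steps, parallel steps and multi-steps. If $R$ is *left-linear*, meaning that no left-hand side repeats a non-logical variable, then $\overline R$ is left-linear.

**Constrained steps.** The *instances* of a constrained term $s\,[\varphi]$ are the terms $s\gamma$ with $\gamma\models\varphi$ and $\mathrm{Dom}(\gamma)=\mathrm{Var}(\varphi)$. Constrained terms are *equivalent* if they have the same instances.

Steps of all three kinds from $s\,[\varphi]$ to $t\,[\varphi]$ are defined as on terms, with one change. A rule with constraint $\psi$ may be used with $\sigma$ when $\varphi$ is satisfiable, $\sigma$ maps the rule's logical variables to values or variables of $\varphi$, and $\varphi\Rightarrow\psi\sigma$ is valid. Before and after a step one may pass to an equivalent constrained term.

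An equation $u\approx v$ is treated as a term with a fresh root symbol. The constrained equation $u\approx v\,[\psi]$ is *trivial* if $u\eta=v\eta$ for all $\eta\models\psi$.

**Critical pairs.** Take a rule $\rho:\ell\to r\,[\varphi]$, a nonempty set $P$ of disjoint function positions of $\ell$, and rules $\rho_p:\ell_p\to r_p\,[\varphi_p]$ for $p\in P$, all renamed apart. Exclude the case

$$P=\{\epsilon\},\quad \rho_\epsilon\text{ is a variant of }\rho,\quad \mathrm{Var}(r)\subseteq\mathrm{Var}(\ell).\tag{$*$}$$

Suppose the equations $\ell|_p=\ell_p$ have a most general unifier $\delta$ that maps logical variables to values or variables. Conjoin the constraints of all these rules with $x=x$ for each remaining logical variable $x$, and apply $\delta$ to obtain $\Phi$. Put

$$w=\ell\delta,\qquad s=w[r_p\delta]_{p\in P},\qquad t=r\delta.$$

If $\Phi$ is satisfiable, then $s\approx t\,[\Phi]$ is a *parallel critical pair* with source $w$. It is a *critical pair* if $|P|=1$, and an *overlay* if $P=\{\epsilon\}$.

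**The criteria.** Write $\mathrm{Var}(w,P)$ for the set of variables of $w$ at or below positions in $P$. Each criterion requires pairs to rewrite to a trivial equation $u\approx v\,[\psi]$ in a prescribed way.

- *Almost development closed.* Each critical pair does so by one multi-step on the left, followed, for overlays only, by any number of steps on the right.
- *Parallel closed.* Each critical pair does so by one parallel step on the left, followed by steps on the right. In addition, each parallel critical pair does so by one parallel step at positions $Q$ of the right side, followed by steps on the left, with
$$\mathrm{Var}(v,Q)\setminus\mathrm{Var}(\psi)\ \subseteq\ \mathrm{Var}(w,P)\setminus\mathrm{Var}(\Phi).$$

For TRSs, omit the constraints and read "trivial" as $u=v$. A left-linear TRS, finite or infinite, is confluent if it is almost development closed (van Oostrom [9]) or parallel closed (Toyama [10]; see also [11]). These theorems cover sorted systems, because forgetting sorts creates no new parallel critical pairs and no new reducts of well-sorted terms.

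### The transfer

**Theorem 3** ([1, Sections 5 and 6]). *If an LCTRS $R$ satisfies either criterion, then $\overline R$ satisfies the same criterion. If $R$ is also left-linear, it is therefore confluent.*

*Proof.* Let $s\approx t$ be a parallel critical pair of $\overline R$ with source $w$ and positions $P$. This includes ordinary critical pairs. If $s=t$, empty steps close it, so assume $s\ne t$.

*Lift the pair.* Its rules are instances of constrained rules $\rho$ and $\rho_p$, which we rename apart. A single substitution $\theta$ then respects them all and satisfies

$$w=\ell\theta,\qquad w|_p=\ell_p\theta,\qquad s=w[r_p\theta]_{p\in P},\qquad t=r\theta.$$

Each $p\in P$ is a function position of $\ell$, because the transformation only inserts values and values are not redexes. Thus $\theta$ unifies the equations $\ell|_p=\ell_p$, so $\theta=\delta\gamma$ for a most general unifier $\delta$.

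Since $\theta$ respects the rules, $\delta$ maps logical variables to values or variables, and $\gamma\models\Phi$. Case $(*)$ is impossible, since there $w$ determines the contractum and we would have $s=t$. Hence $R$ has a pair $s'\approx t'\,[\Phi]$ with source $w'$ and the same positions $P$, such that $(s,w,t)=(s'\gamma,w'\gamma,t'\gamma)$.

*Instantiate its closing sequence.* If a step under a constraint $\chi$ uses a rule with substitution $\sigma$, then $\sigma\mu$ respects that rule for every $\mu\models\chi$. So the same redexes can be contracted in every instance. Equivalence preserves the set of instances. A constrained sequence therefore takes every instance of its first term to some instance of its last, by steps of the same kinds at the same positions.

Let $\gamma_0$ be the restriction of $\gamma$ to $\mathrm{Var}(\Phi)$. The closing sequence takes $(s'\approx t')\gamma_0$ to an instance $(u\approx v)\eta$ of a trivial equation, so $u\eta=v\eta$. Both $\gamma_0$ and $\eta$ replace exactly the constraint variables by constants. The variable condition, where required, thus reads

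$$\mathrm{Var}(v\eta,Q)\subseteq\mathrm{Var}(w'\gamma_0,P).$$

Now apply $\gamma$ throughout. This preserves the steps, the final equality and the inclusion. Since $\gamma_0\gamma=\gamma$, we obtain the required closing sequence for $s\approx t$. ∎
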